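\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title[Numerically flat bundles: a short proof]{Numerically flat bundles over non-K\"ahler manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Li, Nie and Zhang which characterizes numerically flat bundles over a compact Gauduchon and astheno-K\"ahler manifold in four ways. Like theirs, our proof starts from the approximate Hermitian-Einstein metrics of a semistable bundle. From there it needs no heat flow, no small energy regularity theorem, no Coulomb gauge and no filtration by coherent sheaves. Parallel transport along line segments produces a nonzero map to a Hermitian flat bundle, and Liouville's theorem shows that this map has constant rank.
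\end{abstract}

\maketitle

\section{Introduction}

On a projective manifold, a line bundle is called numerically effective (nef) when its degree on each curve is nonnegative. A general compact complex manifold can have too few curves for this test to be useful, and Demailly, Peternell and Schneider \cite{DPS} replaced it by a condition on curvature.

\begin{definition}
A holomorphic line bundle $L$ over a compact Hermitian manifold $(X,\omega)$ is \emph{nef} if, for each $\epsilon>0$, some smooth metric $h$ on $L$ has $\ii F_h\geq-\epsilon\omega$. A holomorphic vector bundle $E$ is \emph{nef} if $\cO_E(1)$ is nef on $PE$, the bundle of lines in $E^*$. It is \emph{numerically flat} if $E$ and $E^*$ are nef.
\end{definition}

They proved that numerically flat bundles over a compact K\"ahler manifold are successive extensions of Hermitian flat bundles, and asked whether the K\"ahler hypothesis is needed. For Gauduchon and astheno-K\"ahler metrics, Biswas and Pingali \cite{BP} treated bundles with vanishing second Chern class. Li, Nie and Zhang then obtained the following theorem, of which this paper gives a new proof.

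\begin{theorem}[\cite{LNZ}]\label{main}
Suppose that $(X,\omega)$ is a compact Hermitian manifold of dimension $n$ and that $\partial\dbar\omega^{n-1}=\partial\dbar\omega^{n-2}=0$. For a holomorphic vector bundle $E$ over $X$, these five conditions are equivalent:
\begin{enumerate}
\item[\rm(1)] $E$ is numerically flat;
\item[\rm(2)] $E$ is nef and $ch_1(E)\cdot[\omega^{n-1}]=0$;
\item[\rm(3)] $E$ is semistable and $ch_1(E)\cdot[\omega^{n-1}]=ch_2(E)\cdot[\omega^{n-2}]=0$;
\item[\rm(4)] $E$ is approximately Hermitian flat, that is, it carries Hermitian metrics $H$ with $\sup_X|F_H|_H$ arbitrarily small;
\item[\rm(5)] $E$ has a filtration $0=E_0\subset E_1\subset\cdots\subset E_l=E$ by holomorphic subbundles with each $E_j/E_{j-1}$ Hermitian flat.
\end{enumerate}
\end{theorem}

\begin{remark}
We take $X$ connected and $n\geq2$. On a curve one omits everything that involves $\omega^{n-2}$. The proof below then still applies, because $|F_H|=|\Lambda_\omega F_H|$.
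\end{remark}

Every compact complex surface has a metric with $\partial\dbar\omega=0$ \cite{Gau}, so one recovers the following consequence, also from \cite{LNZ}.

\begin{corollary}
Conditions {\rm(1)}, {\rm(4)} and {\rm(5)} are equivalent on every compact complex surface.
\end{corollary}

The hard part of Theorem \ref{main} is to get from (3) to the other conditions. For projective manifolds this is due to Simpson \cite{Sim}, who used restriction to hyperplane sections. For K\"ahler manifolds, Nie and Zhang \cite{NZ1} used the Yang-Mills flow. The proof in \cite{LNZ} has two stages. First, approximate Hermitian-Einstein metrics are deformed by the Hermitian-Yang-Mills flow. The energy inequality and the parabolic small energy regularity theorem of \cite{NZ3}, with a Bochner inequality for the curvature, then give (4). Second, (5) is deduced as in \cite{NZ1}. One takes a stable subsheaf of degree zero, proves with Lelong numbers that it is a subbundle, and applies the Bogomolov inequality and the existence of Hermitian-Einstein metrics on stable bundles.

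Extensions to projectively flat bundles appear in \cite{PZZ} and, again by way of the flow and small energy regularity, in \cite{ZZ}. Recently Cao, Deng and Matsumura \cite{CDM} proved $(1)\Rightarrow(5)$ on every compact complex manifold, using Hermitian-Einstein metrics, multiplier ideals and direct images. Their argument starts from nefness, so it does not give $(3)\Rightarrow(5)$.

Here is an outline of our proof. Both stages above are replaced by a direct proof of the next statement, from which (5) follows by induction on the rank.

\begin{theorem}\label{quotient}
Let $(X,\omega)$ be as in Theorem \ref{main}. Every nonzero bundle $E$ satisfying {\rm(3)} has a Hermitian flat quotient bundle of positive rank.
\end{theorem}

Under (3), the curvatures of approximate Hermitian-Einstein metrics $H_k$ tend to zero in $L^2$. We never improve this to a pointwise bound. Radial gauges with well chosen centers have connection forms tending to zero in $L^2$. That is already enough for multiples of the identity maps $E\to(E,H_k)$ to converge to a nonzero holomorphic map $\varphi$ from $E$ to a Hermitian flat bundle. If the rank of $\varphi$ dropped at a point, an exterior power of $\varphi$ would be a nonzero section with a zero. The same convergence argument, applied after rescaling at that point, would give a nonzero entire map $f$ with $|f(w)|^2\leq|w|$, which is impossible. The remaining implications are short, and (4) comes last, as an easy consequence of (5).

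Apart from textbook material, we quote two results, both older than \cite{LNZ} and both also quoted there. One is the existence of approximate Hermitian-Einstein metrics (Theorem \ref{aHE}), which holds for every semistable bundle and controls only the mean curvature. Some existence theorem of this kind is to be expected, since $(3)\Rightarrow(5)$ contains the Narasimhan-Seshadri theorem in degree zero. The other is that exterior powers of nef bundles are nef.

Several ideas are borrowed. Radial gauges are classical \cite{Uhl}, and averaging over their centers is used by Tao and Tian \cite{TT}. Mapping a bundle to a limit of its complex gauge orbit is an idea of Donaldson \cite{Don}. Lemma \ref{mono} is a version of Price's monotonicity formula \cite{Pri}, proved by Lelong's method. Obtaining subbundles from sections without zeros comes from \cite{DPS,NZ1}, where pointwise curvature bounds are available. Rescaling to a Liouville theorem is a familiar device (see \cite{Simon}), and the integrality of growth orders of holomorphic sections is exploited by Chen and Sun \cite{CS}. The use of the second Segre form in $(2)\Rightarrow(3)$ is taken from \cite{LNZ}. What we add is Propositions \ref{limit} and \ref{nozero}, which make regularity theory for the curvature unnecessary.

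Section 2 collects definitions and elementary facts. Theorem \ref{quotient} is proved in Section 3 and Theorem \ref{main} in Section 4.

\section{Preliminary}

From now on $(X,\omega)$ is as in Theorem \ref{main}, $dV=\omega^n/n!$, and $E$ has rank $r$. Bundles and subbundles are holomorphic.

\subsection{Some definitions}
Let $F_H$ be the Chern curvature of a Hermitian metric $H$ on $E$. Norms of $F_H$ are always taken with respect to $H$ itself. The forms
\[
ch_1(E,H)=\frac{\ii}{2\pi}\tr F_H,\qquad ch_2(E,H)=-\frac{1}{8\pi^2}\tr(F_H\wedge F_H)
\]
are closed, and they change by $\partial\dbar$-exact forms when $H$ changes \cite{BC}. So the numbers $ch_j(E)\cdot[\omega^{n-j}]=\int_Xch_j(E,H)\wedge\omega^{n-j}$, $j=1,2$, do not depend on $H$. Put $\deg E=ch_1(E)\cdot[\omega^{n-1}]/(n-1)!$. A coherent subsheaf $\mathcal S\subset E$ of rank $p$ has the degree of the line bundle $\det\mathcal S=(\wedge^p\mathcal S)^{**}$. The bundle $E$ is \emph{semistable} if $\deg\mathcal S/p\leq\deg E/r$ for all such $\mathcal S$ with $p>0$. Line bundles are semistable.

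\begin{theorem}[\cite{NZ2}]\label{aHE}
A semistable bundle $E$ over a compact Gauduchon manifold has Hermitian metrics $H_k$ with
\[
\sup_X|\ii\Lambda_\omega F_{H_k}-\lambda\Id_E|\to0,\qquad\text{where }\lambda=\frac{2\pi\deg E}{r\Vol(X,\omega)}.
\]
\end{theorem}

We need two pointwise identities. At a point write $\omega=\sum_j\beta_j$ with $\beta_j=\ii\,\theta_j\wedge\bar\theta_j$, and $F_H=\sum F_{jl}\,\theta_j\wedge\bar\theta_l$. Then $F_{jl}^*=F_{lj}$, $|F_H|^2=\sum|F_{jl}|^2$, and $K:=\ii\Lambda_\omega F_H=\sum F_{jj}$. For $j<l$, the coefficient of $\beta_j\wedge\beta_l$ in $T:=\tr(F_H\wedge F_H)$ is $2(|F_{jl}|^2-\langle F_{jj},F_{ll}\rangle)$. Summing over all such pairs, or only over those with $j=1$, we get
\begin{align}
T\wedge\frac{\omega^{n-2}}{(n-2)!}&=(|F_H|^2-|K|^2)\,dV,\label{full}\\
T\wedge\frac{(\omega-\beta_1)^{n-2}}{(n-2)!}&=2\Big(\sum_{l=1}^n|F_{1l}|^2-\langle F_{11},K\rangle\Big)dV\geq-\frac12|K|^2\,dV.\label{partial}
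\end{align}

\begin{definition}
A sequence of Hermitian metrics $H_k$ on a bundle over $X$ is \emph{flattening} if $\sup_X|\Lambda_\omega F_{H_k}|\to0$ and $\|F_{H_k}\|_{L^2(X)}\to0$.
\end{definition}

Duals, tensor products and exterior powers inherit flattening sequences.

\begin{lemma}\label{energy}
If $E$ is semistable of degree zero, then $ch_2(E)\cdot[\omega^{n-2}]\leq0$. If equality holds, then $E$ has a flattening sequence.
\end{lemma}

\begin{proof}
Integrating \eqref{full} for the metrics of Theorem \ref{aHE} gives
\[
\lim_{k\to\infty}\|F_{H_k}\|_{L^2}^2=-\frac{8\pi^2}{(n-2)!}\,ch_2(E)\cdot[\omega^{n-2}].\qedhere
\]
\end{proof}

The next lemma is the standard rescaling of an extension (compare \cite{NZ1}).

\begin{lemma}\label{extension}
Let $0\to S\to E\to Q\to0$ be an exact sequence of bundles. The numbers $ch_j\cdot[\omega^{n-j}]$, $j=1,2$, of $E$ are the sums of those of $S$ and $Q$. If $S$ and $Q$ are approximately Hermitian flat, so is $E$.
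\end{lemma}

\begin{proof}
Choose metrics $H_S$, $H_Q$ and a smooth splitting $E=S\oplus Q$. Then $\dbar_E=\dbar_S\oplus\dbar_Q+\gamma$, where $\gamma$ is a $(0,1)$-form with values in $\Hom(Q,S)$. For $t>0$, the isometry $\mathrm{diag}(t,1)$ from $t^2H_S\oplus H_Q$ to $H_S\oplus H_Q$ carries the Chern connection of $(E,t^2H_S\oplus H_Q)$ to $D_S\oplus D_Q+t(\gamma-\gamma^*)$. As $t\to0$, the curvature of this connection tends uniformly to $F_{H_S}\oplus F_{H_Q}$. Both assertions follow.
\end{proof}

\subsection{Basic properties of nef vector bundles}
Tensor products and quotient bundles of nef bundles over a compact complex manifold are nef \cite[Propositions 1.14 and 1.15]{DPS}. We use only the consequence that $\wedge^qE$ is nef when $E$ is.

Let $\pi:PE\to X$ be the projection. For a metric $h$ on $\cO_E(1)$ put $\xi_h=\frac{\ii}{2\pi}F_h$, and write $\xi_H$ when $h$ is induced by a Hermitian metric $H$ on $E$. The Chern connection of $H$ splits the tangent spaces of $PE$ into vertical and horizontal parts. At the point given by a unit vector $v\in E_x^*$ one has the standard formula \cite[Chapter V, \S15]{Dem}
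\begin{equation}\label{taut}
\xi_H=\omega_{FS}-\pi^*\langle\Theta v,v\rangle,\qquad\Theta=\frac{\ii}{2\pi}F_{H^*}.
\end{equation}
Here $H^*$ is the dual metric, and $\omega_{FS}$ is the vertical Fubini-Study form, for which $\omega_{FS}^{r-1}$ has integral $1$ on each fiber.

\begin{lemma}\label{nef}
$E$ is nef if and only if, for each $\epsilon>0$, some metric $h_\epsilon$ on $\cO_E(1)$ has $\xi_{h_\epsilon}\geq-\epsilon\pi^*\omega$.
\end{lemma}

\begin{proof}
Fix $H$. By \eqref{taut}, $\omega_P=\xi_H+C\pi^*\omega$ is a Hermitian metric on $PE$ for large $C$. A multiple of $\omega_P$ dominates $\pi^*\omega$, so the condition is sufficient. Conversely, if $\xi_h\geq-\delta\omega_P$, then $(\xi_h+\delta\xi_H)/(1+\delta)\geq-C\delta\pi^*\omega$, and the left side comes from a weighted geometric mean of the two metrics.
\end{proof}

\begin{lemma}[compare {\cite[Theorem 1.18]{DPS}}]\label{degree}
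If $E$ is nef, then $\deg\mathcal S\leq\deg E$ for every coherent subsheaf $\mathcal S\subset E$. In particular, taking $\mathcal S=0$, we have $\deg E\geq0$.
\end{lemma}

\begin{proof}
Let $p=\rank\mathcal S$, $V=\wedge^{r-p}E$ and $L=\det\mathcal S\otimes(\det E)^{-1}$. Since $\wedge^pE=V^*\otimes\det E$, the inclusion gives a nonzero map $\psi:L\to V^*$. Fix $\epsilon>0$. Choose a metric on $L$ with $\ii\Lambda_\omega F_L\geq\lambda-\epsilon$, where $\lambda=2\pi\deg L/\Vol(X,\omega)$. As $V$ is nef, Lemma \ref{nef} gives a metric $h_\epsilon$ on $\cO_V(1)$. Its dual is a length function $|\cdot|_\epsilon$ on $V^*$, and $\ii\partial\dbar\log|v|_\epsilon^2\geq-2\pi\epsilon\omega$ for each local holomorphic section $v$ of $V^*$ without zeros.

The function $u=|\psi(e)|^2_\epsilon/|e|^2$, where $e$ is any local holomorphic frame of $L$, is continuous on $X$ and smooth where it is positive. At a maximum point,
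\[
0\geq\ii\Lambda_\omega\partial\dbar\log u\geq-2\pi n\epsilon+\lambda-\epsilon.
\]
Letting $\epsilon\to0$ gives $\deg L\leq0$.
\end{proof}

\subsection{Segre forms}
We need only the second Segre form, which can be computed directly (see \cite{Gul,Div} for all degrees). The mean of $\langle Av,v\rangle\langle Bv,v\rangle$ over the unit sphere of $\C^r$ is $(\tr A\tr B+\tr AB)/(r(r+1))$. Hence \eqref{taut} gives
\begin{equation}\label{segre}
\pi_*\xi_H^{r+1}=\binom{r+1}{2}\frac{(\tr\Theta)^2+\tr\Theta^2}{r(r+1)}=ch_2(\det E,\det H)+ch_2(E,H).
\end{equation}

\begin{lemma}\label{segrepos}
If $E$ is nef, then $\big(ch_2(\det E)+ch_2(E)\big)\cdot[\omega^{n-2}]\geq0$.
\end{lemma}

\begin{proof}
For $j=0,1,2$ put $a_j=\int_{PE}\xi_h^{r+1-j}\wedge\pi^*\omega^{n-2+j}$. Changing $h$ changes each power of $\xi_h$ by a $\partial\dbar$-exact form, and $\omega^{n-2}$, $\omega^{n-1}$, $\omega^n$ are $\partial\dbar$-closed. So the $a_j$ do not depend on $h$. With $h_\epsilon$ as in Lemma \ref{nef},
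\[
0\leq\int_{PE}(\xi_{h_\epsilon}+\epsilon\pi^*\omega)^{r+1}\wedge\pi^*\omega^{n-2}=a_0+(r+1)a_1\epsilon+\binom{r+1}{2}a_2\epsilon^2.
\]
Thus $a_0\geq0$, and \eqref{segre} identifies $a_0$ with the number in the statement.
\end{proof}

\section{Proof of Theorem \ref{quotient}}

We first construct flat limits, and then use them to study zeros of sections.

\begin{lemma}\label{radial}
Let $B\subset\C^n$ be a ball, and let $D$ be a smooth unitary connection with curvature $F$ on a bundle over a neighborhood of $\overline B$. In some smooth unitary frame over $B$ we have $D=d+A$ with $\|A\|_{L^2(B)}\leq C\|F\|_{L^2(B)}$, where $C$ depends only on $B$.
\end{lemma}

\begin{proof}
For $y\in B$, transport an orthonormal basis at $y$ along the segments starting at $y$. In this frame the connection form $A^y$ vanishes on the radial field $x-y$. So its Lie derivative along that field is $\iota_{x-y}F$, and
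\[
A^y(x)=\int_0^1t\,\iota_{x-y}F\big((1-t)y+tx\big)\,dt.
\]
Therefore $|A^y(x)|^2\leq C\int_0^1|F|^2((1-t)y+tx)\,dt$, and the function $|F|$ does not depend on the frame. Integrate the right side over $(x,y)\in B\times B$. Use $(1-t)y+tx\in B$ as a new variable, in place of $x$ when $t\geq1/2$ and in place of $y$ when $t<1/2$. The result is at most $4^nC\Vol(B)\|F\|_{L^2(B)}^2$. Hence some $y$ has $\|A^y\|^2_{L^2(B)}\leq4^nC\|F\|^2_{L^2(B)}$.
\end{proof}

In the next proposition $M$ will be either $X$ or $\C^n$.

\begin{proposition}\label{limit}
Let $W$ be a Hermitian holomorphic bundle over a Hermitian manifold $(M,\omega_\infty)$. Let $M_k\subset M$ be open sets such that each compact set lies in $M_k$ for large $k$. On $M_k$, suppose we are given a Hermitian metric $\omega_k$, a Hermitian holomorphic bundle $V_k$ of fixed rank $m$ with curvature $F_k$, and a holomorphic map $\varphi_k:W\to V_k$. Assume that:
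\begin{enumerate}
\item[\rm(a)] on each compact set, $\omega_k\to\omega_\infty$ uniformly and $\|F_k\|_{L^2}\to0$;
\item[\rm(b)] on each compact set, $|\Lambda_{\omega_k}F_k|$ and $|\varphi_k|$ are bounded uniformly for large $k$;
\item[\rm(c)] $|\varphi_k|(x_k)=1$ for some points $x_k$ in a fixed compact set.
\end{enumerate}
Then there are a Hermitian flat bundle $U$ over $M$ and a nonzero holomorphic map $\varphi:W\to U$ such that, along a subsequence, $|\varphi_k|\to|\varphi|$ almost everywhere.
\end{proposition}

\begin{proof}
Cover $M$ by countably many small coordinate balls $B_a$, with $W$ holomorphically trivial near each $\overline{B_a}$. Lemma \ref{radial} gives unitary frames of $V_k$ over $B_a$ whose connection forms $A_{a,k}$ tend to zero in $L^2(B_a)$. Let $u_{ab,k}$ be the unitary transition matrices, and let $\varphi_{a,k}$ be the matrix of $\varphi_k$ over $B_a$, so that $\varphi_{a,k}=u_{ab,k}\varphi_{b,k}$. These matrices are uniformly bounded, so
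\[
du_{ab,k}=u_{ab,k}A_{b,k}-A_{a,k}u_{ab,k}\to0,\qquad
\dbar\varphi_{a,k}=-A_{a,k}^{0,1}\varphi_{a,k}\to0
\]
in $L^2$. Since $\|\partial v\|_{L^2}=\|\dbar v\|_{L^2}$ for compactly supported functions on $\C^n$, both sequences are bounded in $W^{1,2}_{loc}$. By Rellich's theorem and a diagonal argument, along a subsequence they all converge in $L^2_{loc}$ and almost everywhere. The limits satisfy $du_{ab}=0$ and $\dbar\varphi_a=0$ weakly. Thus $u_{ab}$ is locally constant and unitary, and $\varphi_a$ is holomorphic. The relations $u_{ab}u_{bc}=u_{ac}$ and $\varphi_a=u_{ab}\varphi_b$ pass to the limit, and they define $U$ and $\varphi$.

It remains to see that $\varphi\neq0$. We may assume that $x_k\to x_\infty$. On a small coordinate ball $B$ about $x_\infty$, condition (b) and the Bochner formula for holomorphic sections of $\Hom(W,V_k)$ give
\[
\ii\Lambda_{\omega_k}\partial\dbar|\varphi_k|^2\geq-C|\varphi_k|^2.
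\]
The operators on the left are uniformly elliptic. The mean value inequality for subsolutions \cite[Theorem 9.20]{GT} therefore bounds $|\varphi_k|^2$ on the ball of half the radius by $C'\int_B|\varphi_k|^2$, with $C'$ independent of $k$. By (c) and dominated convergence, $1\leq C'\int_B|\varphi|^2$.
\end{proof}

To use this proposition after rescaling, we need the curvature to be small at every scale. Fix $x_0\in X$ and holomorphic coordinates $z$ centered at $x_0$ such that $\omega$ agrees with $\beta=\ii\partial\dbar|z|^2$ at $x_0$. Put $B_t=\{|z|<t\}$.

\begin{lemma}\label{mono}
There are $R,C>0$, depending only on $\omega$ and the coordinates, such that the curvature $F$ of any Hermitian holomorphic bundle over $X$ satisfies
\[
e(t):=t^{4-2n}\int_{B_t}|F|^2\leq C\Big(\|F\|^2_{L^2(X)}+\sup_X|\Lambda_\omega F|^2\Big)\qquad(0<t\leq R).
\]
\end{lemma}

\begin{proof}
On $B_R$ we use the norms and volume form of $\beta$, which are comparable to those of $\omega$. Put $K=\ii\Lambda_\beta F$ and $\alpha=\ii\partial\dbar\log|z|^2$. The closed form $T=\tr(F\wedge F)$ equals $d\eta$ near $\overline{B_R}$ for some smooth $\eta$, and $\alpha$ and $t^{-2}\beta$ have the same pullback to the sphere $\partial B_t$. Stokes' theorem thus gives
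\[
R^{4-2n}\int_{B_R}T\wedge\beta^{n-2}-t^{4-2n}\int_{B_t}T\wedge\beta^{n-2}=\int_{B_R\setminus B_t}T\wedge\alpha^{n-2}.
\]
At a point $z\neq0$, in a unitary coframe with $\theta_1=\partial|z|^2/|z|$, we have $\alpha=|z|^{-2}(\beta-\beta_1)$. Apply \eqref{full} on the left and \eqref{partial} on the right, both for the metric $\beta$:
\begin{align*}
e(t)&\leq e(R)+t^{4-2n}\int_{B_t}|K|^2+\frac12\int_{B_R\setminus B_t}|z|^{4-2n}|K|^2\\
&\leq e(R)+\int_{B_R}|z|^{4-2n}|K|^2.
\end{align*}
Let $\delta=\sup_X|\Lambda_\omega F|$ and $N=\sup_{0<t\leq R}e(t)$, which is finite because $F$ is smooth. Since $\omega=\beta+O(|z|)$, we have $|K|^2\leq2\delta^2+C|z|^2|F|^2$. Splitting $B_R$ into dyadic shells gives
\[
\int_{B_R}|z|^{6-2n}|F|^2\leq C\sum_{j\geq0}(2^{-j}R)^2e(2^{-j}R)\leq2CR^2N.
\]
Hence $N\leq e(R)+C_1R^4\delta^2+C_1R^2N$, with $C_1$ independent of the bundle and of small $R$. Choose $R$ with $C_1R^2\leq1/2$.
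\end{proof}

\begin{proposition}\label{nozero}
If a bundle $V$ over $X$ has a flattening sequence $H_k$, then a nonzero holomorphic section $s$ of $V$ vanishes nowhere.
\end{proposition}

\begin{proof}
Suppose $s(x_0)=0$, and take $z$ and $R$ as in Lemma \ref{mono}. Define $\rho$ on $X$ to be $|z|$ on $B_R$ and $R$ elsewhere. Since $|s|^2_{H_k}=O(|z|^2)$, the function $|s|_{H_k}^2/\rho$ extends continuously by $0$ at $x_0$. So it has a positive maximum at some point $x_k\neq x_0$. Put $t_k=\rho(x_k)\in(0,R]$ and $s_k=s/|s(x_k)|_{H_k}$. Then
\begin{equation}\label{weight}
|s_k|_{H_k}(x_k)=1,\qquad|s_k|^2_{H_k}\leq\rho/t_k\quad\text{on }X.
\end{equation}
Passing to a subsequence, we may assume that $t_k\to t_\infty$. We apply Proposition \ref{limit} with $W$ the trivial line bundle and $\varphi_k=s_k$.

If $t_\infty>0$, take $M=X$. We obtain a nonzero holomorphic section $f$ of a Hermitian flat bundle with $|f|^2\leq\rho/t_\infty$. The function $|f|^2$ is plurisubharmonic on the compact manifold $X$, hence constant, and it vanishes at $x_0$. This is a contradiction.

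If $t_\infty=0$, take $M=\C^n$ and $M_k=\{|w|<R/t_k\}$. Pull back $(V,H_k)$, $s_k$ and $t_k^{-2}\omega$ by the map $z=t_kw$, and call the resulting curvature and Hermitian form $F_k$ and $\omega_k$. Then $\omega_k$ tends to the Euclidean metric locally uniformly, and $|\Lambda_{\omega_k}F_k|\leq t_k^2\sup_X|\Lambda_\omega F_{H_k}|$. For each fixed $a>0$, Lemma \ref{mono} gives
\[
\int_{|w|<a}|F_k|^2=a^{2n-4}\,(at_k)^{4-2n}\int_{B_{at_k}}|F_{H_k}|^2\to0.
\]
By \eqref{weight}, $|s_k|^2\leq|w|$, with equality at a point of the unit sphere. So (a), (b) and (c) hold. A Hermitian flat bundle over $\C^n$ has a global parallel unitary frame. We therefore obtain a nonzero holomorphic map $f:\C^n\to\C^m$ with $|f(w)|^2\leq|w|$. By Liouville's theorem $f$ is constant, and $f(0)=0$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quotient}]
By Lemma \ref{energy}, $E$ has a flattening sequence $H_k$. Fix a metric $H_0$ on $E$. Let $\varphi_k:(E,H_0)\to(E,H_k)$ be the positive constant multiple of the identity with $\max_X|\varphi_k|=1$. Proposition \ref{limit} gives a Hermitian flat bundle $U$ and a nonzero holomorphic map $\varphi:E\to U$.

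Let $p\geq1$ be the largest rank of $\varphi$ at a point. Then $\wedge^p\varphi$ is a nonzero section of $\wedge^pE^*\otimes\wedge^pU$. This bundle has a flattening sequence, so $\wedge^p\varphi$ has no zeros by Proposition \ref{nozero}. Thus $\varphi$ has constant rank, and $S=\ker\varphi\subset E$ and $Q=\varphi(E)\subset U$ are subbundles with $Q\cong E/S$.

Semistability gives $\deg Q=-\deg S\geq0$. On the other hand, let $P$ be the orthogonal projection of $U$ onto $Q$. Since $U$ is flat, the Gauss-Codazzi equation gives
\[
2\pi\deg Q=-\int_X|\dbar P|^2\,dV.
\]
Hence $\dbar P=0$. Being self-adjoint, $P$ is then parallel, and so $Q$ is Hermitian flat.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proof}[Proof of Theorem \ref{main}]
$(1)\Rightarrow(2)$. Lemma \ref{degree} gives $\deg E\geq0$ and $-\deg E=\deg E^*\geq0$.

\medskip
$(2)\Rightarrow(3)$. By Lemma \ref{degree}, $E$ is semistable. Lemma \ref{energy}, applied to $E$ and to $\det E$, shows that $ch_2(E)\cdot[\omega^{n-2}]$ and $ch_2(\det E)\cdot[\omega^{n-2}]$ are both nonpositive. Their sum is nonnegative by Lemma \ref{segrepos}, so both vanish.

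\medskip
$(3)\Rightarrow(5)$. We use induction on the rank, the case of rank zero being trivial. Theorem \ref{quotient} gives an exact sequence of bundles $0\to S\to E\to Q\to0$ with $Q$ Hermitian flat of positive rank. By Lemma \ref{extension}, both Chern numbers of $S$ vanish. Subsheaves of $S$ are subsheaves of $E$, so they have degree at most zero. Thus $S$ satisfies (3). It has a filtration as in (5) by induction, and we append $E$ to it.

\medskip
$(5)\Rightarrow(4)$. Apply Lemma \ref{extension} to each step of the filtration.

\medskip
$(4)\Rightarrow(1)$. By \eqref{taut}, $\xi_H\geq-C\sup_X|F_H|\,\pi^*\omega$ with $C$ independent of $H$. So $E$ is nef by Lemma \ref{nef}. The dual metrics show in the same way that $E^*$ is nef.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} I. Biswas and V. P. Pingali, \emph{A characterization of finite vector bundles on Gauduchon astheno-K\"ahler manifolds}, \'Epijournal G\'eom. Alg\'ebrique 2 (2018); arXiv:1711.07169.

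\bibitem{BC} R. Bott and S. S. Chern, \emph{Hermitian vector bundles and the equidistribution of the zeroes of their holomorphic sections}, Acta Math. 114 (1965), 71--112.

\bibitem{CDM} J. Cao, Y. Deng and S. Matsumura, \emph{A flatness criterion for pseudo-effective sheaves on compact K\"ahler spaces}, arXiv:2609.05154.

\bibitem{CS} X. Chen and S. Sun, \emph{Singularities of Hermitian-Yang-Mills connections and Harder-Narasimhan-Seshadri filtrations}, Duke Math. J. 169 (2020); arXiv:1707.08314.

\bibitem{Dem} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem{DPS} J.-P. Demailly, T. Peternell and M. Schneider, \emph{Compact complex manifolds with numerically effective tangent bundles}, J. Algebraic Geom. 3 (1994), 295--345.

\bibitem{Div} S. Diverio, \emph{Segre forms and Kobayashi-L\"ubke inequality}, Math. Z. 283 (2016), 1033--1047.

\bibitem{Don} S. K. Donaldson, \emph{A new proof of a theorem of Narasimhan and Seshadri}, J. Differential Geom. 18 (1983), 269--277.

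\bibitem{Gau} P. Gauduchon, \emph{La $1$-forme de torsion d'une vari\'et\'e hermitienne compacte}, Math. Ann. 267 (1984), 495--518.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.

\bibitem{Gul} D. Guler, \emph{On Segre forms of positive vector bundles}, Canad. Math. Bull. 55 (2012), 108--113.

\bibitem{LNZ} C. Li, Y. Nie and X. Zhang, \emph{Numerically flat holomorphic bundles over non K\"ahler manifolds}, arXiv:1901.04680.

\bibitem{NZ1} Y. Nie and X. Zhang, \emph{A note of semistable Higgs bundles over compact K\"ahler manifolds}, arXiv:1506.02146.

\bibitem{NZ2} Y. Nie and X. Zhang, \emph{Semistable Higgs bundles over compact Gauduchon manifolds}, J. Geom. Anal. 28 (2018), 627--642; arXiv:1609.03307.

\bibitem{NZ3} Y. Nie and X. Zhang, \emph{The limiting behaviour of Hermitian-Yang-Mills flow over compact non-K\"ahler manifolds}, arXiv:1806.09744.

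\bibitem{PZZ} C. Pan, C. Zhang and X. Zhang, \emph{Projectively flat bundles and semi-stable Higgs bundles}, arXiv:1911.03593.

\bibitem{Pri} P. Price, \emph{A monotonicity formula for Yang-Mills fields}, Manuscripta Math. 43 (1983), 131--166.

\bibitem{Simon} L. Simon, \emph{Schauder estimates by scaling}, Calc. Var. Partial Differential Equations 5 (1997), 391--407.

\bibitem{Sim} C. T. Simpson, \emph{Higgs bundles and local systems}, Publ. Math. Inst. Hautes \'Etudes Sci. 75 (1992), 5--95.

\bibitem{TT} T. Tao and G. Tian, \emph{A singularity removal theorem for Yang-Mills fields in higher dimensions}, J. Amer. Math. Soc. 17 (2004), 557--593.

\bibitem{Uhl} K. Uhlenbeck, \emph{Removable singularities in Yang-Mills fields}, Comm. Math. Phys. 83 (1982), 11--29.

\bibitem{ZZ} C. Zhang and X. Zhang, \emph{The sharp generalized Bogomolov inequality}, arXiv:2610.24987.

\end{thebibliography}

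\end{document}
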